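# Decremental Reachability in Planar Digraphs in $O(n\log\log n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two algorithms for single-source reachability and strongly connected components in a planar digraph undergoing edge deletions. The first is deterministic and has $O(n\log n)$ total update time. The second is Las Vegas and has $O(n\log\log n)$ expected total update time, even if the deletions depend on the answers to earlier queries. Both answer queries in constant time. The best previous bound for either problem, with or without randomization, was $O(n\log^2 n\log\log n)$, due to Italiano, Karczmarz, Łącki and Sankowski.

## 1 Introduction

A dynamic graph algorithm is *decremental* if its only updates are edge deletions. Its cost is usually measured by the total time spent on a whole deletion sequence. For undirected connectivity in planar graphs this cost is known exactly: Łącki and Sankowski [18] achieved linear total time with constant-time queries. We study the two directed counterparts of their problem. In *decremental single-source reachability* one maintains the vertices reachable from a fixed source. In *decremental strong connectivity* one asks whether two vertices lie in the same strongly connected component (SCC).

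For general digraphs with $n$ vertices and $m$ edges, the $O(mn)$ bound of Even and Shiloach [6] was first beaten by Henzinger, Krinninger and Nanongkai [8]. Chechik et al. [4] reached $\widetilde O(m\sqrt n)$, and Bernstein, Probst and Wulff-Nilsen [2] reached $O(m\log^4 n)$, both in expectation. A deterministic $m^{1+o(1)}$ bound is also known [3].

For planar digraphs, Łącki [17] obtained $O(n\sqrt n)$. Italiano, Karczmarz, Łącki and Sankowski [10] then solved both problems deterministically in $O(n\log^2n\log\log n)$ time. Later work on planar digraphs has addressed decremental transitive closure [12] and the fully dynamic setting [13, 14]. To our knowledge, the bound of [10] has not been improved.

We prove two bounds on the total update time. Each holds for both problems, with constant query time:

- $O(n\log n)$, deterministically (Theorem 4.3);
- $O(n\log\log n)$ in expectation, with answers that are always correct (Theorem 7.4).

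Over $\Omega(n)$ deletions, the second result lowers the amortized update time from $O(\log^2n\log\log n)$ to $O(\log\log n)$. We do not know whether it can be derandomized, or whether linear time is possible.

**Overview.** The deterministic algorithm follows the plan of [10]. Deletions become *switch-ons* of edges in the dual, and boundary reachability is maintained over a recursive decomposition. The bottleneck of that plan is merging two growing reachability relations on $m$ vertices, which costs $O(m^2\log m\log\log m)$ in [10]. Section 3 does it in $O(m^2)$ time, without a partition into Monge matrices. The region already reached from a source hides intervals of the boundary from later searches. A search can jump over these intervals, and its jumps are paid for by unions in a union-find structure. We run that structure on word-sized blocks, in the spirit of Gabow and Tarjan [7]. Section 4 derives the $O(n\log n)$ bound. It does not use complements of pieces, so unlike [10] it does not need simple holes.

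The randomized algorithm divides the graph into pieces of polylogarithmic size $r$, as Italiano, Nussbaum, Sankowski and Wulff-Nilsen [11] did for minimum cuts. Section 5 maintains reachability among the boundary vertices of a piece under deletions in $O(r\log r)$ time. The closest earlier work for this step is [12]. Paths between two holes are handled with covering spaces, a familiar tool for planar graphs (see, e.g., [5]).

The resulting graph on the boundary vertices has few vertices, but may have $\Theta(n)$ edges. So we cannot afford to apply [2] to it directly. Section 6 gives a version of that algorithm that spends constant time per deleted edge and makes polylogarithmically many *sampling queries* per vertex. Its separator hierarchy, distance measure, ball growing and random roots are those of [2], which builds on [4, 6, 9, 19]. We replace the edge scans by random witnesses, a standard device in dynamic algorithms (see, e.g., [1]), and organize them so that they tolerate the splitting of components.

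Section 7 answers the sampling queries and assembles the algorithm. It uses the fact that reachability sets have few distinct traces on a short block of the boundary. Facts of this kind also drive the VC-dimension methods of [14, 16].

## 2 Preliminaries

The *size* of a graph is its number of vertices plus its number of edges. As in [10], the input has size $O(n)$. We use a word RAM with $\Omega(\log n)$-bit words. The notation $\widetilde O$ hides a factor $\log^c n$ for an absolute constant $c$.

The word *connected* ignores edge directions. Every vertex reaches itself. For a relation $A$, let $A(x)=\{y:(x,y)\in A\}$ and $A(X)=\bigcup_{x\in X}A(x)$. A set $X$ is *closed* under $A$ if $A(X)\subseteq X$.

**Problem Definitions.** In the *decremental SSR* problem we explicitly maintain the set of vertices reachable from a source $s$. In the *decremental SCC* problem we answer whether two given vertices are strongly connected.

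In both problems we may assume that the underlying graph is simple and has maximum degree 3. To arrange this, discard loops and replace each vertex $v$ by a directed cycle of length $\max(3,\deg v)$. Attach the edges of $v$ to distinct vertices of the cycle, in their embedding order.

A digraph *undergoes switch-ons* if its edges start off and are turned on one at a time. Reachability in such a graph always refers to the edges that are on.

**Duality.** Let $G$ be a connected plane digraph undergoing deletions. Deleted edges stay in the drawing, and the other edges are called *present*. The graph $G^\circ$ has the faces of $G$ as vertices and two opposite edges across each edge $e$ of $G$. One of them, $e^*$, has the tail of $e$ on its left and is switched on at initialization. The other is switched on when $e$ is deleted.

A *barrier* is a simple directed cycle of on-edges of $G^\circ$ that crosses no edge of $G$ twice. A present edge can cross a barrier only from left to right. The next lemma is a form of the duality used in [10].

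**Lemma 2.1.** *A vertex $x$ cannot reach $y$ if and only if some barrier has $x$ on its right and $y$ on its left. A present edge $e$ joins distinct SCCs if and only if $e^*$ lies on a directed cycle of on-edges.*

*Proof.* Such a barrier blocks every path from $x$ to $y$. Conversely, let $X\not\ni y$ be the set reachable from $x$. Let $Y$ be the component containing $y$ of the drawing with $X$ removed. Both $Y$ and its complement are connected in the drawing, so the edges between them are dual to a simple cycle. Orient this cycle with $Y$ on its left. No present edge enters $Y$, so the cycle is a barrier.

For $e=uv$, a barrier has $v$ on its right and $u$ on its left exactly when it contains $e^*$. The edge opposite to $e^*$ is off, so every simple cycle of on-edges through $e^*$ is a barrier. ∎

**Rings.** We use the following description of a vertex set lying on few faces.

**Definition 2.2.** A *ring system* for $U\subseteq V(G)$ is a partition of $U$ into $O(1)$ sequences $U_1,\dots,U_\ell$, called *rings*, with the following property. Let $G^+$ be $G$ together with, for each $j$, a new *hub* $h_j$ adjacent to all of $U_j$. Then $G^+$ has a plane embedding in which the cyclic order around each $h_j$ is that of $U_j$.

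The Jordan curve theorem gives the following.

**Fact 2.3.** *Let $K,K'$ be connected subgraphs of $G^+-h_j$. If four vertices of $U_j$, in ring order, belong alternately to $K$ and $K'$, then $K$ and $K'$ share a vertex.*

**Decompositions.** A *hole* of a subgraph of a plane graph is a face of the subgraph that is not a face of the graph. We rely on two published constructions. In both, $G$ is a simple connected triangulated plane graph with $n$ vertices.

**Lemma 2.4** ([10, Section 2 and Lemma 8.2], based on [15]). *In $O(n\log n)$ time one can build a binary tree of connected subgraphs of $G$, called pieces, with the following properties. The root is $G$, and each non-leaf piece is the union of its two children. The height is $O(\log n)$, and there are $O(n)$ leaves, each of constant size.*

*Let $\partial H$ consist of the vertices that $H$ shares with pieces other than itself, its ancestors and its descendants. Then $H$ has $O(1)$ holes, and $\partial H$ lies on them. Both $\sum_H|\partial H|^2$ and $\sum_H|E(H)|$ are $O(n\log n)$.*

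**Lemma 2.5** ([15, Theorem 1]). *For any $r\le n$ exceeding a fixed constant, one can cover the edges of $G$ in $O(n)$ time by $O(n/r)$ edge-induced subgraphs, called regions. Each region has at most $r$ vertices and $O(1)$ holes. It shares $O(\sqrt r)$ vertices with other regions, and these lie on its holes.*

## 3 Switch-On Transitive Closure in Quadratic Time

The following theorem improves [10, Theorem 5.1].

**Theorem 3.1.** *Let $G_1,G_2$ be edge-disjoint digraphs undergoing switch-ons. Let $W_i\subseteq V(G_i)$ be given with a ring system in $G_i$, and suppose $V(G_1)\cap V(G_2)\subseteq W_1\cap W_2$. Let $A_i$ be the reachability relation of $G_i$ on $W_i$. Let $M$ be that of $G_1\cup G_2$ on $W=W_1\cup W_2$, and let $m=|W|$.*

*Given the new pairs of $A_1$ or $A_2$ after each switch-on that creates any, we can report the new pairs of $M$ in $O(m^2)$ total time.*

### 3.1 Scanners

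Fix a digraph $G$ undergoing switch-ons and a set $U$ of at most $m$ vertices with rings $U_1,\dots,U_\ell$. We store the reachability relation $A$ on $U$ and are told its new pairs. In this subsection, paths and subgraphs consist of edges that are on in the state of $G$ described by the stored relation.

A *scanner* holds a set $R\subseteq U$, initially empty, and supports two operations.

- $\mathrm{Add}(x)$, for $x\notin R$, inserts $x$ into $R$.
- $\mathrm{Scan}(b)$, for $b\notin R$, returns $A(b)\setminus R$ and inserts this set into $R$. It may be called only when $R$ is closed under $A$.

**Lemma 3.2.** *All updates to $A$ and all operations on $O(m)$ scanners take $O(m^2)$ total time.*

Split each ring into consecutive *blocks* of $\lceil\log_2(m+1)\rceil$ vertices, the last one possibly shorter. A connected subgraph of $G$ *straddles* a block if it has a vertex in that block, one in an earlier block of the same ring, and one in a later block of that ring.

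**Lemma 3.3.** *Two connected subgraphs that straddle the same block share a vertex.*

*Proof.* Suppose $K,K'$ are disjoint. Take $x\in K$ and $y\in K'$ in the block, say with $x<y$. Take $y'\in K'$ in an earlier block and $x'\in K$ in a later one. Then $y'<x<y<x'$ contradicts Fact 2.3. ∎

*Proof of Lemma 3.2.* **Representation.** Each set $A(b)$ and each $R$ is stored with one word per block. Using a table of size $O(m)$, we can *inspect* a block, that is, list its elements of $A(b)\setminus R$, in constant time plus the output size.

For each $b$, we also support finding the next or previous block that meets $A(b)$ in constant time. To this end, each block missing $A(b)$ points to a record of its maximal run of such blocks. When a run splits, we relabel the shorter part. There are $O(1+m/\log(m+1))$ blocks, so this costs $O(m)$ per vertex $b$.

Each scanner has two further components. First, for $i\ne j$ it keeps a linked list
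$$L_{ij}=(A(U_i)\cap U_j)\setminus R.$$
A vertex enters and leaves each list at most once. Second, it keeps a partition of the blocks of each ring into *classes*, initially singletons. Each class knows its first and last block. Classes are merged by relabeling the smaller one. Both components cost $O(m)$ per scanner.

We maintain the following invariant.

> For every class $J$ with at least two blocks, some connected subgraph $K_J$ straddles all blocks of $J$, and all vertices of $K_J$ are reachable from $R$.

The subgraphs $K_J$ are not stored. Growth of $A$ or $R$ preserves the invariant.

**The scan.** Let $b\in U_i$. For each ring $U_j$ we choose an *anchor* $z$. If $j=i$, then $z=b$. Otherwise $z$ is any element of $L_{ij}$. If this list is empty, then $U_j$ contains no output and we skip it.

Inspect the block of $z$, and let $p$ be that block. The *right sweep* repeats the following steps.

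1. Find the first block $\beta$ after $p$ that meets $A(b)$. Stop if there is none.
2. Let $p$ be the last block in the class of $\beta$. Inspect $\beta$, and also $p$ if $p\neq\beta$.

The *left sweep* is symmetric and starts again from the anchor. When all rings are done, we insert the output into $R$. Finally, for each sweep whose Step 1 found the blocks $\beta_1,\dots,\beta_q$, we merge the classes of $\beta_2,\dots,\beta_{q-1}$.

**Correctness.** Suppose a right sweep skips some $y\in A(b)\setminus R$. Then the block of $y$ lies strictly between two blocks $\beta,p$ of one class $J$. So $K_J$ has vertices $x,x'\in U_j$ with $z<x<y<x'$.

Neither $y$ nor $z$ is in $R$, and $R$ is closed. Hence every path ending at $y$ or $z$ avoids $K_J$. If $j=i$, a path from $b=z$ to $y$ contradicts Fact 2.3. If $j\ne i$, take a path from $b$ to $y$ and a path from $U_i$ to $z$, and join them through the hub $h_i$. This connected subgraph again contradicts Fact 2.3. Left sweeps are symmetric.

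For the invariant, let $K$ be the subgraph induced by all vertices reachable from $b$. It straddles $\beta_2,\dots,\beta_{q-1}$. By Lemma 3.3, it meets $K_J$ for every non-singleton class $J$ being merged. Since $b$ is now in $R$, the union of these subgraphs with $K$ serves for the merged class.

**Time.** The blocks $\beta_1,\dots,\beta_q$ of a sweep lie in distinct classes, because each lies beyond the whole class of every earlier one. If the longer sweep of a ring finds $q$ blocks, the ring therefore loses at least $q-3$ classes. So a scan costs $O(1)$, plus its output size, plus the decrease in the number of classes. A scanner performs at most $m$ scans, and its total cost is $O(m)$. ∎

### 3.2 Proof of Theorem 3.1

A path can pass between $G_1$ and $G_2$ only at $W_1\cap W_2$. Thus $M$ is the transitive closure of $A_1\cup A_2$.

For each $a\in W$ we keep a *forward set* $M(a)$ and two scanners holding $M(a)\cap W_1$ and $M(a)\cap W_2$. We keep a *backward set* $M^{-1}(a)$ in the same way, using the reversed graphs.

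To *extend* a forward set by a vertex $y$ outside it, insert $y$ and put it in a queue. For each dequeued $x$ and each $i$ with $x\in W_i$, call $\mathrm{Scan}(x)$ on scanner $i$, unless that scanner already holds $x$. Insert and enqueue the returned vertices that are new to the forward set. Each scanner stays closed because $A_i$ is transitive. The procedure adds exactly the vertices reachable from $y$ under the stored relations. Apart from scans, it takes constant time per added vertex. Extending by a vertex already in the set does nothing. Backward sets are extended symmetrically.

Suppose switching on an edge $e$ adds a set $\Delta$ of pairs to, say, $A_1$. We perform four steps. The stored relations change only in the last one.

1. For each $(x,y)\in\Delta$, extend the backward set of $y$ by $x$. Let $\Delta'$ consist of the pairs $(a,y)$ such that $a$ was added to the backward set of $y$.
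2. For each $(a,y)\in\Delta'$, extend the forward set of $a$ by $y$. Report $(a,b)$ for each added vertex $b$.
3. For each reported pair $(a,b)$, add $a$ to the backward set of $b$ and its scanners, if it is absent.
4. Insert $\Delta$ into the stored $A_1$ and its reverse.

Every reported pair is a new pair of $M$. Conversely, let $(a,b)$ be new. Split a simple path from $a$ to $b$ into maximal subpaths in $G_1$ and $G_2$. Exactly one of them uses $e$; let it go from $x$ to $y$. Then $(a,x)$ and $(y,b)$ are old pairs of $M$. Since $(a,b)$ is new, we have $(x,y)\in\Delta$, and $(a,y)$ is new. So Step 1 finds $(a,y)$ and Step 2 finds $(a,b)$.

After Step 4 all sets agree with the new $M$, so all scanners are closed again. The sets $\Delta$ and $\Delta'$ have total size $O(m^2)$, and Lemma 3.2 bounds the remaining work. ∎

## 4 The Deterministic Data Structure

We first solve a switch-on problem. The terminal set $T$ will be needed in Section 5.

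**Theorem 4.1.** *Let $G$ be a planar digraph of size $O(n)$ undergoing switch-ons. Let $T\subseteq V(G)$ be empty or have a ring system with one ring. In $O((n+|T|^2)\log n)$ total time we can report each pair of $T\times T$ when it becomes reachable, and each edge when it first lies on a cycle of on-edges.*

*Proof.* Replace each edge by a path of three edges, to be switched on consecutively. This makes the graph simple. Add the hub $h$ of $T$, triangulate in linear time while keeping the graph simple, and apply Lemma 2.4. The hub edges and triangulation edges are never switched on. Assign every other edge to one leaf containing it.

For a piece $H$, let $G_H$ have the vertex set $V(H)\setminus\{h\}$ and the edges assigned to leaves in the subtree of $H$. Let
$$U_H=(\partial H\cup(T\cap V(H)))\setminus\{h\}.$$
This set has a ring system in $G_H$. Indeed, place a hub in each hole of $H$, and join each vertex of $\partial H\setminus\{h\}$ to the hub of one hole containing it. A terminal in $V(H)\setminus\partial H$ has all its edges in $H$, so $h$ serves as the hub for these terminals.

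On each level of the tree, a terminal is a non-boundary vertex of at most one piece. Therefore
$$\sum_H|U_H|^2=O((n+|T|^2)\log n).\tag{1}$$

For a piece with children $H_1,H_2$, put $W_H=U_{H_1}\cup U_{H_2}$. For a leaf, put $W_H=V(G_H)$. In both cases $U_H\subseteq W_H$. We maintain the reachability relation $M_H$ of $G_H$ on $W_H$, by brute force at leaves and by Theorem 3.1 elsewhere. A switch-on affects one leaf-to-root path, which we process upwards. By (1), the total time is as claimed. The root gives the relation on $T$.

It remains to detect cycles. Write $x\sim y$ if $x$ and $y$ are strongly connected in $G$. For a class $Z$ of $\sim$ restricted to $U_H$, call $x\in W_H$ *attached* to $Z$ if both $M_H(x)$ and $M_H^{-1}(x)$ meet $Z$. We claim that $x,y\in W_H$ satisfy $x\sim y$ exactly when they reach each other in $G_H$ or are attached to a common class.

Sufficiency is clear. For necessity, take a closed walk through $x$ and $y$ that uses an edge outside $G_H$. Follow it forwards and backwards from $x$, and from $y$, up to the first such edge. The four vertices at which we stop lie in $U_H$ and are strongly connected. This proves the claim. At the root only the first alternative is needed.

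Each piece stores its partitions of $U_H$ and $W_H$. For every $x\in W_H$ and class $Z$ of $U_H$, it stores two bits telling whether $M_H(x)$ and $M_H^{-1}(x)$ meet $Z$. There are three kinds of events.

- A new pair of $M_H$ sets at most two bits and is tested for mutual reachability, in $O(1)$ time.
- When the parent merges two classes of $U_H$, we combine their bits and test all vertices for attachment, in $O(|W_H|)$ time.
- When the claim shows that two classes of $W_H$ coincide, we merge them in $O(|W_H|)$ time. We pass the merge to each child $H_i$ for which both classes meet $U_{H_i}$.

The partitions are correct by induction from the root. A piece has fewer than $2|W_H|$ merges, so (1) bounds the total cost. An on-edge lies on a cycle exactly when its endpoints are in one class at its leaf. ∎

We pass from components to reachability by the usual pruning of the condensation [9, 10, 17].

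**Lemma 4.2.** *Let a bounded-degree digraph with $n$ vertices undergo deletions. Suppose its vertices carry SCC identifiers that change $O(n\log n)$ times in total. Then the set reachable from a shrinking set of sources can be maintained in $O(n\log n)$ additional time.*

*Proof.* All vertices start alive. For each SCC, count its sources and the edges entering it from living vertices of other SCCs. When this count is zero, kill its vertices. The condensation is acyclic, so the survivors are exactly the reachable vertices. Each deletion, source removal, death or identifier change affects $O(1)$ counts. ∎

**Theorem 4.3.** *Decremental SCC and decremental SSR in planar digraphs can be solved deterministically in $O(n\log n)$ total time, with constant query time. SCC identifiers are stored explicitly, and each vertex changes its identifier $O(\log n)$ times.*

*Proof.* Treat each connected component of the input separately. By Lemma 2.1, Theorem 4.1 applied to $G^\circ$ with $T=\emptyset$ tells us when an edge starts to join distinct SCCs. The other present edges form a shrinking undirected plane graph whose components are the SCCs.

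We maintain these components as in [18]. Faces are kept in a union-find structure. A removed edge disconnects its component exactly when it has the same face on both sides. In that case we search from both endpoints in lockstep and give the smaller side a new identifier. This takes $O(n\log n)$ time in total. Lemma 4.2 then handles SSR. ∎

## 5 Decremental Reachability Between Rings

**Theorem 5.1.** *Let $G$ be a planar digraph of size $O(n)$ undergoing deletions, and let $U$ be a set of $k$ vertices with a given ring system. In $O((n+k^2)\log n)$ total time we can report each pair $(x,y)\in U\times U$ as soon as $x$ does not reach $y$.*

We may assume that $G$ is initially connected. There are $O(1)$ rings, so it suffices to handle the pairs within one ring and the pairs leading from one ring to another.

### 5.1 One Ring

**Lemma 5.2.** *Theorem 5.1 holds when there is one ring.*

*Proof.* Assume $k\ge2$ and number the ring $1,\dots,k$. The hub edges divide a face $f$ of $G$ into $k$ faces $g_1,\dots,g_k$. Split the vertex $f$ of $G^\circ$ accordingly, with no dual edges across hub edges. The vertices $g_i$ form one ring, so Theorem 4.1 reports the reachable pairs among them.

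A simple path of on-edges from $g_i$ to $g_j$, with $i\ne j$, closes through the hub to a simple closed curve. Present edges cross this curve only from left to right. The vertices of $U$ on its left form a cyclic interval $I_{ij}$ that depends only on $i$ and $j$. Hence no $x\in U\setminus I_{ij}$ reaches any $y\in I_{ij}$.

Conversely, suppose $x$ does not reach $y$. The barrier of Lemma 2.1 separates two vertices incident to $f$, so it passes through $f$. It therefore gives a path from some $g_i$ to some $g_j$ with $x\notin I_{ij}$ and $y\in I_{ij}$.

So we start with all pairs of $U\times U$. For each reported $(g_i,g_j)$ we remove the surviving pairs in $(U\setminus I_{ij})\times I_{ij}$. One of these two sets is an ordinary interval $[p,q]$. Suppose it is the first. We then repeatedly look for a row $x\in[p,q]$ whose first surviving column is below $p$ or whose last is above $q$. Keep the rows as sorted linked lists, with a segment tree over their first and last entries. Each search and each removal then takes $O(\log k)$ time. The other case uses columns. There are $O(k^2)$ operations in total. ∎

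### 5.2 Two Rings

Consider paths from $U_1$ to $U_2$. Remove small discs around the two hubs, so that $G$ is drawn in an annulus. The hub edges become edges $u'u$ from new *sources* $u'$ on one boundary circle, and edges $vv'$ to new *sinks* $v'$ on the other. A source or sink is *active* if it lies on a source-to-sink path.

Choose a simple curve between the circles that avoids vertices and crosses each edge at most once. A path in the dual provides one. Cutting along it gives a rectangle, which we call a *sheet*. Gluing copies indexed by $\mathbb Z$ gives a graph $G_\infty$ in an infinite strip. Gluing five copies cyclically gives a graph $G_5$ of size $O(n)$ in an annulus. Paths in these graphs project to paths in $G$. A path of $G$ lifts to a path starting, or ending, in any chosen sheet.

Let $Z$ be the set of vertices of $G_5$ reachable from the sources of sheet 0.

**Lemma 5.3.** *If $Z$ contains a sink of each of the five sheets, then every active source reaches every active sink in $G$.*

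*Proof.* In $G_\infty$, the sources of sheet 0 reach sinks in sheets of all residues modulo 5. So they reach sinks in sheets $\alpha$ and $\beta$ with $\beta-\alpha\ge4$.

Let $u$ be an active source in sheet 0, and take a path from $u$ to a sink. By translation, there is a path from a source of sheet $-1$ to a sink of sheet $\beta-1$. If the path from $u$ ends in a sheet below $\beta-1$, the two paths meet, because their sources and sinks come in opposite orders. In either case $u$ reaches a sink in a sheet at least $\beta-1$. Symmetrically, $u$ reaches a sink in a sheet at most $\alpha+1$.

Every sink $v$ of sheet $\alpha+2$ lies strictly between these two sinks. Any path from a source to $v$ therefore meets one of the two paths from $u$. So $u$ reaches $v$ if $v$ is active. Projecting to $G$ finishes the proof. ∎

**Lemma 5.4.** *Suppose some source is active and some sheet has no sink in $Z$. Then the sources and sinks in $Z$ have a ring system with one ring in $G_5[Z]$.*

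*Proof.* Lift a source-to-sink path so that it ends in that sheet. No present edge leaves $Z$, so the path avoids $Z$. Put a hub beyond each boundary circle, joined to all sources or to all sinks, respectively. Contract the path together with both hubs. The result is planar and has a vertex outside $Z$ adjacent to all sources and sinks in $Z$. ∎

*Proof of Theorem 5.1.* By Lemma 5.2, only the case of two rings remains. Three instances of Theorem 4.3 maintain the active sources, the active sinks and $Z$. Each uses one extra vertex placed beyond a boundary circle, which preserves planarity. While Lemma 5.3 applies, we report the pairs of a source or sink when it becomes inactive.

Consider the first moment when the lemma does not apply. If no source is active, we report all remaining pairs. Otherwise we freeze the vertex set $Z$, find the ring of Lemma 5.4 in linear time, and start the structure of Lemma 5.2 on $G_5[Z]$.

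From then on, a source $u$ reaches a sink $v$ in $G$ exactly when the copy of $u$ in sheet 0 reaches some copy of $v$ in $G_5[Z]$. Each deletion and each sink has at most five copies, so the time bound follows. ∎

## 6 Decremental Strong Connectivity with a Sampling Oracle

This section does not use planarity. Let $D$ be a digraph with $N\le n$ vertices and degrees $O(n)$. Its edges are deleted in batches, and the sequence of batches is fixed in advance but unknown to us. Each edge has a record, which we receive when the edge is deleted or sampled.

**Definition 6.1.** A *sampling oracle* stores $O(\log n)$ assignments of *keys* to the vertices. A key is a sequence of $O(\log n)$ words, and keys are ordered lexicographically. For any one assignment, a call does one of the following.

- It changes the key of a vertex.
- Given $v$ and a union of $O(1)$ key intervals, it returns a uniformly random edge entering $v$ whose tail has its key in the union, or reports that there is none. Edges leaving $v$ can be sampled likewise.

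A *step* is one oracle call or $\widetilde O(1)$ other work.

**Theorem 6.2.** *Given a sampling oracle, we can maintain SCC identifiers in $D$ and the set reachable from a fixed source, using $O(1)$ time per deleted edge and $\widetilde O(N)$ expected steps. The output is always correct, and each identifier changes $O(\log n)$ times.*

Following [2], we build a hierarchy of levels.

**Definition 6.3.** A *level* consists of a growing set $S\subseteq V(D)$ and a *name* for each vertex. A name is a sequence of $O(\log n)$ integers. The classes of vertices with equal names are called *nodes*. We require the following.

1. After each batch is processed, the nodes are the SCCs of $D-S$ and the singletons of $S$.
2. Names change only when some vertices of one node simultaneously append the same, previously unused integer.
3. A vertex is renamed when it enters $S$.

For a fixed level, the *length* of a path is its number of vertices in $S$, endpoints included. Let $\mathrm{dist}_C$ be the resulting distance in $D[C]$. It satisfies the triangle inequality. Write $\sigma(v)=1$ if $v\in S$, and $\sigma(v)=0$ otherwise.

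### 6.1 Bounded Distances from a Root

**Lemma 6.4.** *Let $C$ be a shrinking union of nodes with $n_0$ vertices initially. Let $\rho\in C$ never be removed, and let $\delta=\widetilde O(1)$. We can maintain $\min(\mathrm{dist}_C(\rho,v),\delta+1)$ for all $v\in C$ in $\widetilde O(n_0)$ expected steps, provided the updates do not depend on the random choices of this structure.*

*The structure marks some edges as witnesses. It needs to be notified only when a witness is deleted, or when a vertex of $C$ is renamed or removed.*

*Proof.* **Labels.** We keep labels $d(v)$, initially zero and constant on each node. They satisfy
$$d(\rho)\le\sigma(\rho),\qquad d(v)\le d(u)+\sigma(v)\quad\text{for every edge }uv\text{ of }D[C].\tag{2}$$
Updates to $D$, $C$ and the level preserve (2). An edge of $D[C]$ is *tight* if it joins distinct nodes and satisfies (2) with equality. A node is *grounded* if it contains $\rho$ and has label $\sigma(\rho)$.

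While some non-grounded node has label at most $\delta$ and no tight entering edge, we increase its label by one. This preserves (2). Among such nodes we always choose the one with the smallest name.

By (2), $d(v)\le\mathrm{dist}_C(\rho,v)$. When the process stops, start at a node of label at most $\delta$ and follow tight edges backwards from node to node. Labels do not increase along the way. No node repeats, since a cycle of nodes joined by tight edges would avoid $S$ and lie in one SCC of $D-S$. So we arrive at the grounded node. Paths inside nodes outside $S$ have length zero, so we obtain a path from $\rho$ whose length equals the starting label. Thus the labels are the required values.

**Slots.** We must detect nodes with no tight entering edge. Let $Y$ be a node with name $\nu$. Its *former members* are the vertices of $C$ whose names have $\nu$ as a proper prefix. We partition the tight edges entering $Y$ into *slots*:

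- for each $v\in Y$, the tight edges entering $v$ whose tails are not former members;
- for each former member $u$, the tight edges from $u$ into $Y$.

When the label of $Y$ increases, we close all its slots and open new ones. When a vertex is renamed, we close its slot of the first kind and open the new slots that the definition requires. A vertex has $O(\log n)$ names over time and a node has at most $\delta+2$ labels. So $\widetilde O(n_0)$ slots are ever opened.

*An open slot only loses edges.* While it is open, the label of $Y$ is fixed, $Y$ only shrinks, and $\sigma$ is constant on $Y$. Labels of tails only grow, so a non-tight edge from another node stays non-tight. An edge inside $Y$ may become tight when its tail leaves $Y$, but it then belongs to the newly opened slot of that tail.

Give each $v\in C$ the key $(\text{identifier of this structure},d(v),\text{name of }v)$. The names with a given prefix form an interval. So one oracle call samples a uniform edge from a slot of either kind.

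Each nonempty slot holds one sampled edge as its *witness*. A new one is drawn only when the witness leaves the slot. A witness is registered at its edge record and at both endpoints. It is rechecked when the edge is deleted, or when an endpoint changes its key or leaves $C$. Each key changes $\widetilde O(1)$ times, so each witness costs $\widetilde O(1)$ steps. Every node counts its nonempty slots, and we repair all witnesses before each label increase.

**Number of witnesses.** The evolution of labels and slots does not depend on which witnesses are drawn. Fix a slot and order its edges by the time they leave. If a witness is drawn from $q$ edges, then at most $j$ edges remain when it leaves, where $j$ is uniform in $\{0,\dots,q-1\}$. By induction, the expected number of witnesses is at most $1+\frac12+\dots+\frac1q=O(\log n)$. Summing over the slots proves the lemma. ∎

### 6.2 Building the Next Level

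**Lemma 6.5.** *Given a level with set $S$, we can maintain a level with set $S'$, where $|S'|\le|S|/2$ at all times, in $\widetilde O(N)$ expected steps.*

*Proof.* Let
$$\Lambda=\lceil\log_{3/2}n\rceil,\qquad \varepsilon=\frac1{2\Lambda},\qquad \lambda=3+\lceil\log_{1+\varepsilon}n\rceil,\qquad \delta=4\lambda.$$
We partition $V(D)\setminus S'$ into *clusters*. Each cluster is a union of nodes of the given level, and each SCC of $D-S'$ lies in one cluster. Initially $S'=\emptyset$ and there is one cluster. Let $n_C$ denote the size of a cluster $C$ at its creation.

**Balls and cuts.** For $v\in C$ and $j\ge1$, let $B_j=\{x\in C:\mathrm{dist}_C(x,v)\le j\}$. Let $\Gamma_j$ consist of the vertices of $C\setminus B_j$ that have an edge into $B_j$. Then $B_j$ is a union of nodes, and $\Gamma_j\subseteq S\cap B_{j+1}$.

The *in-ball* of $v$ is $B=B_j$, with *border* $\Gamma=\Gamma_j$, for the first $j$ such that $|\Gamma_j|\le\varepsilon|B_j\cap S|$. Every earlier index $i$ has $|B_{i+1}\cap S|>(1+\varepsilon)|B_i\cap S|$. Hence $B\cup\Gamma\subseteq B_\lambda$. *Out-balls* are symmetric.

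A breadth-first search finds $B$ and $\Gamma$ in $O(|B|)$ steps. Use a key assignment that marks the unvisited vertices of $C$. Each sample then either discovers a vertex or shows that the current vertex is exhausted. The marks are restored afterwards. By doubling a budget, we can also find the smaller of the two balls of $v$ in a number of steps proportional to its size.

A ball is *small* if $|B|\le\frac23n_C$. To *cut* a small ball, we remove $B\cup\Gamma$ from $C$, make $B$ a new cluster, and add $\Gamma$ to $S'$. The vertices of $B$ append a common fresh integer to their names, and each vertex of $\Gamma$ appends its own. Edges between $B$ and the rest of $C$ now go in one direction only, so the cluster invariants are preserved.

A vertex belongs to a cut ball at most $\Lambda$ times. So names have length $O(\log n)$ and $\sum_Cn_C\le(\Lambda+1)N$. As $S$ only grows, we also have $|S'|\le\varepsilon\Lambda|S|=|S|/2$.

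**Processing a cluster.** A cluster alternates between two stages, starting with the first.

1. *Cleaning.* While $C$ is nonempty, take its first vertex and find the smaller of its two balls. Cut this ball if it is small. Otherwise start a round.
2. *Round.* Draw $\rho\in C$ uniformly at random. Maintain distances from and to $\rho$ up to $\delta$ by Lemma 6.4. Whenever $\mathrm{dist}_C(\rho,v)>\delta$ for some $v$, find the in-ball of $v$. Whenever $\mathrm{dist}_C(v,\rho)>\delta$, find its out-ball. Cut the ball if it is small. Otherwise end the round and return to cleaning.

A cut during a round never removes $\rho$, since $\lambda\le\delta$. When no action remains, every nonempty cluster is strongly connected. So the clusters are the SCCs of $D-S'$, and we have a level.

All ties are broken by a fixed rule. The clusters then depend on the roots but not on the witnesses, so Lemma 6.4 applies. The clusters are disjoint and share $O(1)$ key assignments. A cut is charged to the cluster it creates. A round, together with the two unsuccessful ball searches that start and end it, costs $\widetilde O(n_C)$ expected steps. It remains to show that a cluster has at most three rounds in expectation.

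**Number of rounds.** Condition on the whole evolution of the given level and on everything that precedes the drawing of a root. Let $C^*$ be the vertex set of the cluster at that moment. A *time* is a state of $D$ and of the given level, either initially or after a batch. Call a time *good* if some $x\in C^*$ makes both sets
$$\{y:\mathrm{dist}_{C^*}(x,y)\le\lambda\},\qquad\{y:\mathrm{dist}_{C^*}(y,x)\le\lambda\}$$
larger than $\frac23n_C$. The present time is good, because cleaning has just stopped.

Let $\tau$ be the last good time and $x$ a corresponding vertex. Let $K$ be the intersection of the two sets at time $\tau$. Then $|K|>n_C/3$, and $K$ does not depend on the root. So $\rho\in K$ with probability at least $1/3$. Assume this happens.

Let $K'$ be the union of shortest paths in $D[C^*]$, at time $\tau$, from $x$ to each vertex of $K$ and back. At all times up to $\tau$, every vertex of $K'$ is within distance $3\lambda$ from and to $\rho$ inside $D[K']$.

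Suppose $K'\subseteq C$ at such a time and $\mathrm{dist}_C(\rho,v)>4\lambda$. By the triangle inequality, the in-ball of $v$ and its border avoid $K'$. So the ball is small, and cutting it keeps $K'\subseteq C$. The same holds for out-balls. Hence the round does not end at any time up to $\tau$.

No later time is good, so a later cleaning cannot start another round. Each round is therefore the last with probability at least $1/3$, whatever happened before it. ∎

*Proof of Theorem 6.2.* Start with the level in which $S=V(D)$ and all names are distinct. Apply Lemma 6.5 $\lfloor\log_2n\rfloor+1$ times, with independent random choices. The last level has $S=\emptyset$, so its nodes are the SCCs of $D$. The last integer of a name serves as the identifier. Lemma 6.4 on this level, with $C=V(D)$ and $\delta=0$, gives the vertices reachable from the source.

For each deleted edge we check its record for witnesses in $O(1)$ time. If a batch contains none, nothing changes. Otherwise we process the levels from the bottom up and notify only the affected structures. ∎

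## 7 The Randomized Data Structure

Let $G$ be the input, simple and of maximum degree 3. Set $t=\lceil\log_2n\rceil^c$ and $r=t^{40}$, for a constant $c$ fixed below. We make no attempt to optimize these exponents, and we assume $n$ is large.

Triangulate $G$ and apply Lemma 2.5. Assign each edge of $G$ to one region containing it. The edges assigned to a region, with their endpoints, form a *piece* $P$. Each vertex lies in at most three pieces.

Let $\partial P$ consist of the vertices that $P$ shares with other pieces, together with $s$ if $s\in V(P)$. Then $|\partial P|=O(t^{20})$. The set $\partial P$ has a ring system in $P$, with one ring per hole of the region and possibly one for $s$.

The graph $D$ has vertex set $\bigcup_P\partial P$, so $N=O(n/t^{20})$. For each piece $P$ and each pair $u,v\in\partial P$, it has an edge $uv$ as long as $u$ reaches $v$ in $P$. Reachability in $D$ agrees with reachability in $G$. By Theorem 5.1, we can turn deletions in $G$ into batches of deletions in $D$ in $O(n\log r)$ total time. The edge records are kept in one array per piece, $O(n)$ records in all.

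### 7.1 Implementing the Oracle

Split every ring into consecutive blocks of $t$ vertices, the last one possibly shorter. For a block $Q$ of a piece $P$ and $v\in\partial P$, the *trace* of $v$ on $Q$ is the set of vertices of $Q$ that reach $v$ in $P$.

**Lemma 7.1.** *Over all $v\in\partial P$ and all times, a block has $O(t^3)$ distinct traces.*

*Proof.* Let $Q\subseteq U_j$. The trace of a fixed vertex only shrinks, so the vertices of $Q$ contribute $O(t^2)$ traces. Every other $v$ lies in one of $O(1)$ sets $F$, namely $U_j\setminus Q$ or a ring $U_i$ with $i\ne j$. Fix $F$, and let $X$ be the set of vertices of $Q$ that reach $F$. It takes at most $t+1$ values over time.

Fix a time and $v\in F$. Let $K$ be the connected subgraph induced by the vertices that reach $v$. Each vertex of $X\setminus K$ has a path to $F$, and this path avoids $K$.

Suppose four vertices of $X$, in ring order, lie alternately inside and outside $K$. If $F=U_i$, join the paths of the two outside vertices through $h_i$; this contradicts Fact 2.3. If $F=U_j\setminus Q$, take the outside vertex that lies between the two inside ones. Its path ends in $U_j$ outside $Q$, which again contradicts Fact 2.3.

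So membership in the trace changes at most twice along $X$. This leaves $O(t^2)$ traces for each value of $X$. ∎

**Lemma 7.2.** *There is a sampling oracle for $D$ with $\widetilde O(t^{19})$ time per call and $O(n\log r)+\widetilde O(n/t)$ other total time.*

*Proof.* We describe entering edges; leaving edges are symmetric. Each block $Q$ has a table of subsets of $Q$, filled on demand. Each $v\in\partial P$ points to its trace in this table. For every stored subset and every key assignment, a balanced search tree with subtree sizes holds the elements of the subset in key order.

Initially all pointers refer to $Q$, and the pairs that are unreachable at the start form the first batch. We sort each batch, at cost $O(\log r)$ per edge, so that elements leave a trace in ring order. An intermediate set then agrees with the new trace on a prefix of $Q$, and with the old trace (or $Q$) on the rest. By Lemma 7.1, the table holds $O(t^7)$ sets.

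For each stored set and each of its elements, we cache a pointer to the set without that element. A deletion follows one such pointer. A missing pointer is found by searching the table in $O(t^8)$ time, creating the set and its trees if needed. This costs $\widetilde O(t^{16})$ per block in total, and there are $O(n/t^{21})$ blocks.

A key change updates $O(t^7)$ trees. To sample an edge entering $v$, we visit the $O(t^{19})$ blocks of the pieces containing $v$ and count the eligible elements in each trace of $v$. We draw a uniform rank from the total and select the corresponding element. ∎

### 7.2 Vertices Inside the Pieces

We run Theorem 4.3 on each piece to maintain its own SCCs. Call the nonempty intersections of $\partial P$ with the SCCs of $G$ the *classes* of $P$.

**Lemma 7.3.** *Suppose the classes of $P$ are supplied whenever they change. Then the intersections of $V(P)$ with the SCCs of $G$ can be maintained explicitly in $O(r\log r)$ total time.*

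*Proof.* Assume $\partial P\ne\emptyset$, as otherwise the SCCs of $P$ suffice. Let $\widehat P$ be $P$ with a directed cycle added through each class. This graph has bounded degree. Its SCCs are the required intersections, because each excursion of a closed walk outside $P$ starts and ends in one class. The classes change fewer than $|\partial P|$ times, so rebuilding the cycles costs $O(r)$ in total.

We partition $V(P)$ into *free* vertices and *groups*, starting with a single group. Each group will be a union of SCCs of $\widehat P$ and will contain a vertex of $\partial P$. We apply two rules as long as possible.

1. Suppose a group $Z$ contains boundary vertices $a,b$ of different classes. Search forwards and backwards from $a$ and from $b$ in $\widehat P[Z]$, in lockstep. Split off the smallest of the four reached sets as a new group.
2. Suppose an SCC $Y$ of $P$ lies in a group $Z$ and misses $\partial P$. If $Y$ has no edge from $Z\setminus Y$, or no edge to $Z\setminus Y$, make its vertices free.

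In Rule 1, each reached set is a union of SCCs of $\widehat P$. Say $a$ does not reach $b$. Then the forward set of $a$ and the backward set of $b$ are disjoint, and each contains exactly one of $a,b$. If one of the other two sets contains both $a$ and $b$, it strictly contains one of the first two. So the smallest set has at most $|Z|/2$ vertices and contains exactly one of $a,b$.

In Rule 2, $Y$ is an SCC of $\widehat P$ without boundary vertices, and hence an SCC of $G$. From then on, the SCCs of $P$ inside $Y$ are SCCs of $G$.

When neither rule applies, acyclicity of the condensation of $P$ shows that each vertex of a group reaches a boundary vertex of that group and is reached from one. These boundary vertices lie in one class. So each group is an SCC of $\widehat P$.

Rule 1 is used fewer than $|\partial P|$ times. We can thus afford to scan $\partial P$ for a suitable pair after each use and after each change of the classes. The searches cost $O(r\log r)$ in total, since a vertex moves only to a group of at most half the size. For Rule 2, each SCC of $P$ counts its boundary vertices and its edges from and to the rest of its group. A deletion, or a change of a vertex's group or identifier, affects $O(1)$ counts. There are $O(r\log r)$ such events. ∎

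**Theorem 7.4.** *Decremental SCC and decremental SSR in planar digraphs have a Las Vegas algorithm with $O(n\log\log n)$ expected total time and constant worst-case query time. The bound holds even if deletions are chosen based on the answers to earlier queries.*

*Proof.* First fix the deletion sequence. Maintain $D$ by Theorem 5.1, and run Theorem 6.2 on it with the oracle of Lemma 7.2. The expected time is
$$O(n\log r)+\widetilde O(n/t)+\widetilde O(N)\cdot\widetilde O(t^{19})=O(n\log r)+\widetilde O(n/t).$$
The exponent hidden in $\widetilde O$ does not depend on $c$. For large enough $c$, the bound is $O(n\log r)=O(n\log\log n)$.

A vertex of $P$ is reachable from $s$ exactly when it is reachable in $P$ from a vertex of $\partial P$ that $s$ reaches in $D$. Lemma 4.2 maintains these vertices in $O(r\log r)$ time per piece. This solves SSR.

For SCC, each piece counts the distinct identifiers of $D$ on its boundary, at cost $\widetilde O(1)$ per identifier change. When the count grows, we recompute the classes in $O(|\partial P|\log r)$ time and pass them to Lemma 7.3. The total cost is $O(n\log r)+\widetilde O(N)$.

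To identify the SCC of a vertex, look at a fixed piece containing it. If the vertex is in a group, use the identifier in $D$ of a stored boundary vertex of that group. Otherwise use the index of the piece together with the vertex's SCC identifier in the piece. A query compares two such values in constant time.

Finally, the yes/no answers to queries are determined by the current graph. As observed in [2], a deletion sequence chosen from such answers is independent of the algorithm's random choices. The analysis for a fixed sequence therefore applies to it. ∎
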